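\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\js}{\langle\sigma\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
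\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathsf F}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ww}{\mathfrak w}

\title{The stability boundary of convective Turing patterns with conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic waves born at a convective Turing bifurcation with $m$ conservation laws, and the singular Ginzburg--Landau system that governs them. Wheeler and Zumbrun have stated that an Eckhaus condition and $m$ mean-mode conditions are necessary and sufficient for diffusive stability. We show by example that these are not sufficient, and we find the correct conditions. The stable waves are exactly those between two curves in the plane of amplitude and wave number. We compute the slopes of these curves and give two-sided bounds on the diffusion constant that are uniform up to onset. The result holds for the underlying PDE, including systems that are only partially parabolic. For the amplitude equations we also prove nonlinear stability with basin and decay rates independent of the singular parameter $\eps$, and we confirm the conjecture that the transverse mean modes decay with coefficient $O(\eps)$.
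\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

In this paper we determine, for small $\eps>0$, the stability of the periodic waves
\begin{equation}\label{tw}
(A,B)=(A_0e^{i(\kappa x-\omega t)},B_0)
\end{equation}
of the singular amplitude equations
\begin{equation}\label{amp}\tag{mcGL}
\begin{aligned}
A_t&=aA_{xx}+bA+c|A|^2A+dAB,\\
B_t&=\eps^{-1}(fB+h|A|^2)_x+e_BB_{xx}+\Re(gA\bar A_x)_x .
\end{aligned}
\end{equation}
Here $A,a,b,c\in\C$, $B,h\in\R^m$, $d\in\C^{1\times m}$, $g\in\C^m$, and $f,e_B\in\R^{m\times m}$. Subscripts $1$ and $2$ on $a,c,d,g$ denote real and imaginary parts. The letters $\theta$ and $C$ denote positive constants, independent of $\eps$, which may change from line to line, and $\js=(1+\sigma^2)^{1/2}$. We assume $a_1>0$ and
\begin{equation}\label{compat}
\Re\spec(isf-s^2e_B)\le-\theta s^2\qquad(s\in\R).
\end{equation}
This is the Turing hypothesis for the mean modes $B$, with quadratic contact at $s=0$. For $m=1$ it says that $e_B>0$.

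The system was obtained in \cite{HSZ} for $d=0$ and in \cite{WZ3} in general. It describes the onset of patterns in systems
\begin{equation}\label{pde}
U_t+\sF(U,\nu)_x=(\sB(U,\nu)U_x)_x+\sR(U,\nu),\qquad U\in\R^n,
\end{equation}
with $m$ conservation laws, meaning that $\Gamma\sR\equiv0$ for a constant $m\times n$ matrix $\Gamma$ of rank $m$.

\smallskip\noindent
\textbf{Existence.} The pair \eqref{tw} is a solution when $-i\omega=-a\kappa^2+b+dB_0+cA_0^2$. We take $A_0>0$ and $\kappa$ as parameters, since $b$ and $B_0$ drop out of the linearization. No sign is imposed on $c_1$.

\smallskip\noindent
\textbf{Stability.} Replacing $A_0$ by $A_0+u+iv$ and $B_0$ by $B_0+w$, and linearizing, we obtain
\begin{equation}\label{lin}
\begin{aligned}
(u+iv)_t&=a(u+iv)_{xx}+2i\kappa a(u+iv)_x+2A_0^2cu+A_0dw,\\
w_t&=\eps^{-1}(fw+2A_0hu)_x+e_Bw_{xx}+A_0(g_1u_x+g_2v_x+2\kappa g_2u)_x .
\end{aligned}
\end{equation}
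Let $M(\eps,\sigma)$ be the Fourier symbol of this system for $(u,v,w)$. The \emph{diffusion constant} of the wave is
\[
\Theta=\inf_{\sigma\ne0}\big(-\sigma^{-2}\max\Re\spec M(\eps,\sigma)\big).
\]
The wave is \emph{diffusively stable} if $\Theta>0$; by parabolicity this is Schneider's condition \cite{S}. It is \emph{unstable} if $\Theta<0$, that is, if some eigenvalue has positive real part.

\smallskip\noindent
\textbf{Darcy reduction.} If $\det f\ne0$, the constraint $(fB+h|A|^2)_x=0$ reduces \eqref{amp} to a complex Ginzburg--Landau equation with cubic coefficient $\hat c=c-df^{-1}h$. When $\hat c_1<0$, put $\alpha=a_2/a_1$, $\gamma=\hat c_2/\hat c_1$, and
\begin{equation}\label{Phi}
\Phi(\rho)=\frac{(1+\alpha^2)\rho+2(1+\alpha\gamma)}{1+\big(\frac{\alpha\rho+\gamma}{1+\rho}\big)^2},
\qquad \Phi_*=\min_{\rho\ge0}\Phi(\rho).
\end{equation}
The number $\Phi_*$ has the sign of $1+\alpha\gamma$. When this is positive we set $\kappa_*=(|\hat c_1|\Phi_*/4a_1)^{1/2}$. The \emph{Darcy condition} is
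\begin{equation}\label{D}\tag{D}
4a_1\kappa^2<A_0^2|\hat c_1|\Phi_* .
\end{equation}

\smallskip\noindent
\textbf{Mean modes.} Their stability is governed by the rational function
\[
G(z)=-z^{-1}\big(c_1+d_1(z-f)^{-1}h\big).
\]
We say that $G$ is \emph{of positive type} if all its poles are real and simple, with positive residues. Suppose that $f$ has distinct real nonzero eigenvalues $f_1,\dots,f_m$, with eigenprojections $\pi_j$, and put $f_0=0$. Then
\begin{equation}\label{G}
G(z)=\sum_{j=0}^m\frac{p_j}{z-f_j},\qquad p_0=-\hat c_1,\qquad p_j=-\frac{d_1\pi_jh}{f_j}\quad(j\ge1).
\end{equation}
The \emph{mean-mode condition} is
\begin{equation}\label{M}\tag{M}
\text{$f$ has distinct real nonzero eigenvalues, and } p_0,\dots,p_m>0 .
\end{equation}
For $m=1$ it reads $f\neq0$, $c_1<\hat c_1<0$.

\subsection{Previous work}
Wheeler and Zumbrun found necessary conditions for stability in \cite{WZ3}, by expanding the neutral eigenvalues at $\sigma=0$. The closest work to ours is their sequel \cite{WZ}. Its two main results state that these conditions are generically also sufficient for small $\eps$, first for \eqref{amp} and then for strictly parabolic systems \eqref{pde}. Their conditions on the mean modes amount to \eqref{M}; see Remark \ref{r:compare}. Their remaining condition is the Eckhaus inequality, which is \eqref{D} with $\Phi(0)$ in place of $\Phi_*$.

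The proof in \cite[\S4.3]{WZ} takes an Eckhaus-stable plane wave of the complex Ginzburg--Landau equation to be stable at all frequencies. Such waves can in fact be unstable at finite frequency; see Matkowsky and Volpert \cite{MV}, van Harten \cite{vH}, and, for a recent account, Bukieda \cite{Bu}. Example \ref{e:counter} shows that \emph{the sufficiency assertions of both main results of \cite{WZ} are false as stated}.

Several of our tools are known. Lemma \ref{l:darcy} is a form of the plane-wave computation just cited. Lemma \ref{l:relax} is a form of Whitham's subcharacteristic condition \cite{W}, which is known to characterize stability of relaxation systems of rank one \cite{SAF}. From \cite{WZ} we take the Darcy and relaxation scalings and the division of the frequency axis into cases. The removal of a Jordan block by differentiating the phase is as in \cite{JNRZ,WZ3}. The reduction of \eqref{pde} is in the tradition of \cite{Mi,S}. The nonlinear iteration follows the pattern of \cite{BK,CEE}, with an integration by parts in time as in Shatah's normal forms \cite{Sh}.

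\subsection{Main results}
We now describe the corrected theory.

\medskip\noindent
\textbf{Main result 1} (Theorem \ref{t:amp}). Assume \eqref{M} and $1+\alpha\gamma>0$. There are continuous functions $\kappa_\pm(r)=\pm\kappa_*+O(r)$ such that, for small $\eps$, the wave \eqref{tw} is diffusively stable if and only if
\[
\kappa_-(\eps A_0)<\kappa/A_0<\kappa_+(\eps A_0).
\]
It is unstable outside the closure of this interval. Inside, $\Theta$ is comparable to the distance from $\kappa/A_0$ to the endpoints, uniformly in $\eps$. Moreover, with no genericity assumption, \eqref{M} and \eqref{D} are necessary and sufficient for small-$\eps$ stability that survives small changes of the coefficients.

\medskip\noindent
\textbf{Main result 2} (Theorem \ref{t:pde}). The same exact boundary and two-sided bound hold for all sufficiently small waves bifurcating in \eqref{pde}. The viscosity $\sB$ may be degenerate, a case posed as an open problem in \cite[\S1.3]{WZ}. If $G$ is not of positive type, or if \eqref{M} holds and $1+\alpha\gamma<0$, then every small wave is unstable.

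\medskip\noindent
\textbf{Main result 3} (Theorem \ref{t:nl}). Under \eqref{M} and \eqref{D}, the wave \eqref{tw} is nonlinearly stable, with basin and decay rates independent of $\eps$. For general small perturbations, the deviation from the Darcy constraint is
\[
O\big(\eps(1+t)^{-1/2}+(1+t)^{-1}\big)\quad\text{in }L^\infty .
\]
This proves, for \eqref{amp}, the conjecture of \cite[\S1.3.3]{WZ} that the transverse mean modes decay like $t^{-1/2}$ with a coefficient of order $\eps$.

\medskip
These results go beyond the statements of \cite{WZ} even when $\Phi_*=\Phi(0)$, so that the Eckhaus inequality is the right one. There, $\kappa$ must stay in a compact set that avoids the boundaries of stability and existence, the diffusion constant may depend on $\eps$, and a nontrivial Jordan block is assumed. None of these restrictions is needed here.

\subsection{Discussion and open problems}
Main result 2 leaves two cases undecided: $G$ is of positive type but \eqref{M} fails, or \eqref{M} holds with $1+\alpha\gamma=0$. Both lie in a proper algebraic subset of coefficient space. No criterion based on the coefficients of \eqref{amp} can decide all cases, for Example \ref{e:border} exhibits two systems \eqref{pde} with the same amplitude equations and opposite stability. The reflection-symmetric case $f=h=0$ lies in the exceptional set and has its own nonsingular theory \cite{WZ3}.

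For an individual wave of a parabolic system, the passage from spectral to nonlinear stability is the subject of \cite{JNRZ}. We prove \emph{uniform} nonlinear stability only for \eqref{amp}, and the corresponding statement for \eqref{pde} remains open. We do not claim that the term $(1+t)^{-1}$ above is optimal.

\section{Necessity of the Darcy and mean-mode conditions}\label{s:nec}

\subsection{Admissible families}
We treat \eqref{amp} and \eqref{pde} together by isolating the structure they share. Let $\mathbf a$ and $J$ be the real $2\times2$ matrices of multiplication by $a$ and $i$. Let $\mathbf c$ and $\mathbf d$ be the matrices with rows $c_1,c_2$ and $d_1,d_2$, and let $\be_1,\be_2$ be the first two standard basis vectors. Below, $s$ is a frequency, $r$ an amplitude, $K$ a detuning of the wave number, and $\beta\in\R^m$ a passive parameter.

\begin{definition}
A family of $(2+m)\times(2+m)$ matrices
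\[
\cM(s,r,K,\beta)=\begin{pmatrix}\cP&r\cQ\\ isr\cH&is\cF\end{pmatrix},
\]
with $\cP,\cQ,\cH,\cF$ smooth near the origin, is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\cM(-s)=\overline{\cM(s)}$, and at $s=0$ we have $\cP\be_2=0$ and $\cH\be_2=0$.
\item[(A2)] With $\varrho=|s|+|r|+|K|$,
\begin{gather*}
\cP=-s^2\mathbf a+2isKJ\mathbf a+2r^2\mathbf c\,\be_1^T+O(|s|\varrho^2+r^2\varrho),\\
\cQ=\mathbf d+O(\varrho),\qquad \cH=2h\be_1^T+O(\varrho),\qquad \cF=F_0(s)+O(r^2+K^2),
\end{gather*}
where $F_0(0)=f$, $a_1>0$, and $a,c,d,h,F_0$ depend smoothly on $\beta$.
\end{enumerate}
It is \emph{dissipative} if, at $\beta=0$, $\Re\spec(isF_0(s))\le-\theta s^2$ for small $s$. Conditions on the coefficients always refer to $\beta=0$.
\end{definition}

Put $(s,r,K)=\eps(\sigma,A_0,\kappa)$ and $\tau=\sigma/\eps$. Conjugating $\eps^{-2}\cM$ by $\diag(I_2,\eps I_m)$ gives
\begin{equation}\label{scaled}
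M=\begin{pmatrix}P&Q\\ i\tau H&i\tau F\end{pmatrix},\qquad
P=\eps^{-2}\cP,\quad Q=A_0\cQ,\quad H=A_0\cH,\quad F=\cF .
\end{equation}
These four blocks are smooth down to $\eps=0$. The symbol of \eqref{lin} arises in this way from a dissipative admissible family: $\cP$ has no remainder, $\cQ=\mathbf d$, $\cF=f+ise_B$, and $\cH=(2h+isg_1+2Kg_2,\ isg_2)$.

\subsection{The Darcy symbol}
If $\det f\ne0$, the value of $P-QF^{-1}H$ at $\eps=0$ is
\[
D(\sigma)=-\sigma^2\mathbf a+2i\kappa\sigma J\mathbf a+2A_0^2\hat{\mathbf c}\,\be_1^T .
\]
Consider any $2\times2$ matrix with eigenvalues $-T+iT'\pm\sqrt Z$, where $T>0$ and $T'$ is real. Writing $\sqrt Z=X+iX'$ with $X\ge0$, we have
\begin{equation}\label{Delta}
\Delta:=T^2-\Re Z-\frac{(\Im Z)^2}{4T^2}=(T-X)(T+X)\Big(1+\frac{X'^2}{T^2}\Big).
\end{equation}
Thus $\Delta$ is a smooth function of the entries, and the largest real part $X-T$ of the eigenvalues is a negative multiple of $\Delta$.

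\begin{lemma}\label{l:darcy}
Let $E=-A_0^2\hat c_1>0$ and $\rho=a_1\sigma^2/E$. For $D(\sigma)$ we have $T=E(1+\rho)$ and
\[
\Delta=E^2\rho\,\Big(1+\Big(\frac{\alpha\rho+\gamma}{1+\rho}\Big)^2\Big)\Big(\Phi(\rho)-\frac{4a_1\kappa^2}{E}\Big).
\]
\end{lemma}

\begin{proof}
The trace and determinant give the stated $T$, and
\begin{equation}\label{Z}
Z=E^2(1+\gamma^2)+\big(2a_1\kappa\sigma+iE(\alpha\rho+\gamma)\big)^2 .
\end{equation}
Hence
\[
T^2-\Re Z=E^2\rho\Big((1+\alpha^2)\rho+2(1+\alpha\gamma)-\frac{4a_1\kappa^2}E\Big),\qquad
\frac{(\Im Z)^2}{4T^2}=4a_1\kappa^2E\rho\Big(\frac{\alpha\rho+\gamma}{1+\rho}\Big)^2 .
\]
Subtracting gives the formula.
\end{proof}

\subsection{The relaxation symbol}
At frequencies $s=r^2\tau$ the relevant limit is
\[
R(\tau)=\begin{pmatrix}2c_1&d_1\\2i\tau h&i\tau f\end{pmatrix}.
\]
Taking a Schur complement, we find
\begin{equation}\label{Rdet}
\det\big(i\tau z-R(\tau)\big)=(i\tau)^m\,z\det(z-f)\,\big(i\tau+2G(z)\big).
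\end{equation}

\begin{lemma}\label{l:relax}
\textup{(a)} If $G$ is not of positive type, then some $R(\tau)$, $\tau\in\R$, has an eigenvalue with positive real part.

\textup{(b)} If \eqref{M} holds, then $c_1<0$ and $\Re\spec R(\tau)<0$ for $\tau\ne0$. Moreover, $G$ has $m$ distinct real nonzero zeros $z_j$, and $G'(z_j)<0$.
\end{lemma}

\begin{proof}
(a) The real rational function $G$ has a pole in the upper half-plane, a multiple real pole, or a simple real pole with negative residue. In each case the leading term at that pole shows that, for large $t>0$, the equation $G(z)=it$ has a root with $\Im z>0$. By \eqref{Rdet}, $\lambda=i\tau z$ is an eigenvalue for $\tau=-2t$, and $\Re\lambda=-\tau\Im z>0$.

(b) We have $c_1=-\sum p_j<0$. Since $p_j\ne0$, no $f_j$ is a root of \eqref{Rdet}. So every root satisfies
\[
\tau=-2\Im G(z)=2\Im z\sum p_j|z-f_j|^{-2},
\]
whence $\Re(i\tau z)<0$. Finally, $G'<0$ on the real axis, so $G$ has one zero between each pair of consecutive poles.
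\end{proof}

\begin{remark}\label{r:compare}
For $c_1<0$ put $f_{\rm eq}=f-hd_1/c_1$. The Sherman--Morrison formula gives
\[
1/G(z)=-z/c_1+c_1^{-2}z\,d_1(z-f_{\rm eq})^{-1}h .
\]
The mean-mode conditions of \cite[\S5.1]{WZ} say that $f_{\rm eq}$ has distinct real eigenvalues at which $1/G$ has negative residues. Then $1/G$ increases from $-\infty$ to $\infty$ on each of $m+1$ intervals. So $G$ has $m+1$ simple real poles with positive residues, which is \eqref{M}. The converse follows from Lemma \ref{l:relax}(b). In particular these conditions imply $\hat c_1<0$, a fact for which \cite{WZ} had no direct proof when $m>1$.
\end{remark}

\subsection{Instability}

\begin{proposition}\label{p:nec}
Let $\cM$ be admissible and $\eta>0$. For all sufficiently small $(r,K,\beta)$ with $r>0$, the matrix $\cM$ has an eigenvalue with positive real part at some $s=O(r+|K|)$, $s\neq0$, in each of the following cases:
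\begin{enumerate}
\item[(a)] $G$ is not of positive type;
\item[(b)] $\det f\ne0$, $\hat c_1<0$, and $4a_1K^2-|\hat c_1|\Phi_*r^2\ge\eta(r^2+K^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\eps=r$ and $s=r^2\tau$, with $\tau$ from Lemma \ref{l:relax}(a); by continuity we may take $\tau\ne0$. As $(r,K,\beta)\to0$, whatever the ratio $K/r$, (A2) shows that $M$ tends to a matrix with zero second column. Deleting its second row and column leaves $R(\tau)$. The claim follows from continuity of eigenvalues.

(b) Suppose that a sequence $(r,K,\beta)\to0$ violates the claim. Write $(r,K)=\eps(A_0,\kappa)$ with $A_0^2+\kappa^2=1$, and pass to a subsequence on which $(A_0,\kappa)$ converges. If the limit has $A_0>0$, then by Lemma \ref{l:darcy} some $D(\sigma)$, $\sigma\ne0$, has an unstable eigenvalue. If $A_0=0$, then $D(-\kappa)$ has the unstable eigenvalue $a\kappa^2$. For this fixed $\sigma$,
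\[
(i\tau)^{-m}\det(\lambda-M)=\det\begin{pmatrix}\lambda-P&-Q\\-H&\lambda/(i\tau)-F\end{pmatrix}
\longrightarrow\det(-f)\det(\lambda-D(\sigma)),
\]
locally uniformly in $\lambda$. Hurwitz's theorem gives a contradiction.
\end{proof}

\section{Sufficiency and the exact boundary}\label{s:suff}

In this section $\cM$ is admissible and dissipative, \eqref{M} holds, and $1+\alpha\gamma>0$. We use \eqref{scaled} with $A_0=1$, so that $\eps=r$ and $\kappa=K/r$, and we assume $|\kappa|\le2\kappa_*$. Condition \eqref{M} persists for small $\beta$. All smoothness statements and estimates below are uniform in $(\kappa,\beta)$, and we suppress these variables. The constants $\tau_0,\sigma_0,\delta$ will be small, $\tau_1,\sigma_1$ will be large, and the bound on $\eps$ is chosen last.

The eigenvalues $\mu_j(s)=isf_j+O(s^2)$ of $isF_0(s)$ are smooth, and their quadratic coefficients are real by (A1). These coefficients are negative at $\beta=0$, so
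\begin{equation}\label{mu}
\Re\mu_j(s)\le-\theta s^2\qquad\text{for small $s$ and $\beta$.}
\end{equation}

Let $\chi=i\sigma/\js$ and $\tilde M=\diag(1,\chi,I)\,M\diag(1,\chi,I)^{-1}$. We keep the names $P,Q,H,F,D$ for the conjugated blocks. By (A1), for $|\sigma|\le1$,
\begin{equation}\label{N}
\tilde M=\diag(1,\chi,i\tau I)\,N(\sigma,\eps),\qquad
N(0,0)=\begin{pmatrix}2c_1&-2\kappa a_1&d_1\\2c_2&-2\kappa a_2&d_2\\2h&0&f\end{pmatrix},
\end{equation}
where $N$ is smooth and $N(-\sigma,\eps)=\overline{N(\sigma,\eps)}$. Let $P^0,Q^0$ denote the values of $P,Q$ at $\eps=0$. For $|\eps\sigma|\le\delta$,
\begin{equation}\label{blocks}
\begin{gathered}
P=P^0+O(\eps\js^3),\qquad Q=Q^0+O(\eps\js),\\
H=2h\be_1^T+O(\eps\js),\qquad F=F_0(\eps\sigma)+O(\eps^2).
\end{gathered}
\end{equation}
For $|\sigma|\le1$ the first three bounds follow from the smoothness of $N$. For $|\sigma|\ge1$ they follow from (A2), since the conjugation is then bounded. The last is part of (A2).

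\subsection{The translational mode}
For $\lambda=\chi\varsigma$, \eqref{N} gives
\[
\det(\lambda-\tilde M)=\chi(i\tau)^m\det\big(\diag(\chi\varsigma,\ \varsigma,\ \eps\js^{-1}\varsigma I)-N(\sigma,\eps)\big).
\]
The last determinant is smooth in $(\varsigma,\sigma,\eps)$. At $\sigma=\eps=0$ it is affine in $\varsigma$, with slope $-2\hat c_1\det(-f)\ne0$. The implicit function theorem gives a smooth root $\varsigma(\sigma,\eps)$ for $|\sigma|\le\sigma_0$, and by uniqueness $\varsigma(-\sigma,\eps)=\overline{\varsigma(\sigma,\eps)}$. So $\Im\varsigma$ is odd in $\sigma$, and $\tilde M$ has an eigenvalue
\begin{equation}\label{lam0}
\lambda_0=\chi\varsigma=O(\sigma),\qquad\Re\lambda_0=-\sigma^2\Delta_0(\sigma,\eps),
\end{equation}
with $\Delta_0$ smooth down to $\eps=0$. At $\eps=0$, $\lambda_0$ is the eigenvalue of $D(\sigma)$ near zero.

\subsection{Case (i): $|\tau|\le\tau_0$}
By \eqref{N} with $\sigma=\eps\tau$, the matrix $\tilde M$ is smooth in $(\tau,\eps)$. At $\eps=0$ its second row vanishes, and its spectrum is $\{0\}\cup\spec R(\tau)$. At $\tau=0$ only its first row is nonzero, so it has a simple eigenvalue $2c_1+O(\eps)$ and a semisimple eigenvalue $0$.

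A smooth change of basis \cite[Ch.~II]{K} therefore splits $\tilde M$ into a scalar near $2c_1<0$ and a block $i\tau\mathcal Z(\tau,\eps)$, with $\mathcal Z$ smooth. By \eqref{Rdet}, $\mathcal Z(0,0)$ has the distinct real eigenvalues $0,z_1,\dots,z_m$. Hence all eigenvalues of $\mathcal Z$, and all eigenprojections of $\tilde M$, are smooth. The eigenvalue of $\mathcal Z$ near $0$ is $\lambda_0/(i\tau)=O(\eps)$.

The others satisfy $z_j(-\tau,\eps)=\overline{z_j(\tau,\eps)}$ and $2G(z_j(\tau,0))=-i\tau$. Thus $\lambda_j=i\tau z_j(\tau,\eps)$ obeys
\begin{equation}\label{lamj}
\Re\lambda_j=\tau^2\Big(\frac1{2G'(z_j)}+O(\tau^2+\eps)\Big)\le-\theta\tau^2,\qquad
\theta|\tau|\le|\lambda_j|\le C|\tau| .
\end{equation}

\subsection{Case (ii): $\tau_0\le|\tau|\le\tau_1$}
At $\eps=0$ the spectrum is again $\{0\}\cup\spec R(\tau)$. By Lemma \ref{l:relax}(b) and compactness, for small $\eps$ the eigenvalue $\lambda_0=O(\eps)$ is simple, and all others satisfy $\Re\lambda\le-\theta$.

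\subsection{Case (iii): $|\tau|\ge\tau_1$ and $|\eps\sigma|\le\delta$}
Here the quantity
\[
\mu=\js^2/|\tau|=|\tau|^{-1}+|\eps\sigma|\le\tau_1^{-1}+\delta
\]
is small, and $\eps\js\le\mu$. Since $P=O(\js^2)$, the contraction principle gives a solution $W=-2f^{-1}h\be_1^T+O(\mu)$ of
\[
W=-F^{-1}H+(i\tau)^{-1}F^{-1}W(P+QW).
\]
Conjugation by $\left(\begin{smallmatrix}I&0\\W&I\end{smallmatrix}\right)$ makes $\tilde M$ block upper triangular, with off-diagonal block $Q$. By \eqref{blocks}, the diagonal blocks are
\begin{align*}
D_\eps&:=P+QW=D(\sigma)+O(\mu\js^2),\\
F_\eps&:=i\tau F-WQ=i\tau F_0(\eps\sigma)+2f^{-1}hd_1+O(\mu).
\end{align*}
Because $|D_\eps|\,|F_\eps^{-1}|=O(\mu)$, a Neumann series solves the Sylvester equation that removes $Q$, by a further conjugation $I+O(1/\tau)$.

The eigenvalues of $i\tau F_0(\eps\sigma)$ are separated by at least $\theta|\tau|$. So $F_\eps$ has bounded eigenprojections. By \eqref{G} and \eqref{mu}, its eigenvalues
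\[
\eps^{-2}\mu_j(\eps\sigma)-2p_j+O(\mu)
\]
have real part at most $-\theta\js^2$. For $D_\eps$ there are three ranges.

\begin{itemize}
\item If $|\sigma|\le\sigma_0$, then $D_\eps$ is close to $\left(\begin{smallmatrix}2\hat c_1&-2\kappa a_1\\0&0\end{smallmatrix}\right)$. One eigenvalue is near $2\hat c_1<0$, and the other must be $\lambda_0$.
\item If $|\sigma|\ge\sigma_1$, then $\sigma^{-2}D_\eps$ is close to a bounded matrix with eigenvalues $-a,-\bar a$. Both eigenvalues of $D_\eps$ have real part at most $-\theta\sigma^2$.
\item If $\sigma_0\le|\sigma|\le\sigma_1$, then $1/\tau=\eps/\sigma$, so $D_\eps$ is smooth down to $\eps=0$, where it equals $D(\sigma)$. In particular $T\ge\theta$, so one eigenvalue has real part at most $-\theta$. Let $\Delta_1(\sigma,\eps)$ be the quantity \eqref{Delta} for $D_\eps$.
\end{itemize}

\subsection{Case (iv): $|\eps\sigma|\ge\delta$}
This case concerns \eqref{amp} only. With $s=\eps\sigma$,
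\[
\sigma^{-2}M=\begin{pmatrix}-\mathbf a&0\\O(1)&if/s-e_B\end{pmatrix}+O(\eps).
\]
The displayed matrices form a bounded set with spectra in $\Re\lambda\le-\theta$, by \eqref{compat}. Hence $|e^{tM}|\le Ce^{-\theta\sigma^2t}$.

\subsection{Final result}
For the family $\cM$ put $\Theta_\delta=\inf_{0<|s|\le\delta}(-s^{-2}\max\Re\spec\cM)$.

\begin{proposition}\label{p:suff}
Let $\cM$ be admissible and dissipative, with \eqref{M} and $1+\alpha\gamma>0$. There are $\delta,\eps_0>0$ and continuous functions $\kappa_\pm(r,\beta)=\pm\kappa_*+O(r+|\beta|)$ with the following property. Let $r>0$, $r+|K|+|\beta|\le\eps_0$, and
\begin{equation}\label{dist}
\dd=\min\{\kappa_+-K/r,\ K/r-\kappa_-\}.
\end{equation}
If $\dd<0$, then $\Theta_\delta<0$. If $\dd\ge0$, then $\theta\dd\le\Theta_\delta\le C\dd$.
\end{proposition}

\begin{proof}
For $|K/r|\ge2\kappa_*$, apply Proposition \ref{p:nec}(b). Otherwise we use the analysis above, noting that $s^{-2}\spec\cM=\sigma^{-2}\spec\tilde M$. Let $I_0=\{|\sigma|\le\sigma_0\}$ and $I_1=\{\sigma_0\le|\sigma|\le\sigma_1\}$. On each $I_i$ there is one eigenvalue for which $-\Re\lambda/\sigma^2$ equals $\Delta_i$ times a factor between $\theta$ and $C$. All other eigenvalues, at all $|\eps\sigma|\le\delta$, satisfy $-\Re\lambda/\sigma^2\ge\theta$.

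By Lemma \ref{l:darcy} and \eqref{Delta}, at $\eps=0$, $\beta=0$ we have
\[
\Delta_i=n_i(\sigma,\kappa)\,(\kappa_\sigma^2-\kappa^2),\qquad
\kappa_\sigma^2=\frac{|\hat c_1|}{4a_1}\Phi\Big(\frac{a_1\sigma^2}{|\hat c_1|}\Big),
\]
with $n_i$ smooth and positive. On $I_0$ this uses that $\sqrt Z$ is smooth, because $Z=E^2\ne0$ at $\sigma=0$. Taking $\sigma_1$ large, we have $\min_{|\sigma|\le\sigma_1}\kappa_\sigma^2=\kappa_*^2$.

By smoothness, $\Delta_i/n_i+\kappa^2-\kappa_\sigma^2$ and its $\kappa$-derivative are $O(\eps+|\beta|)$, uniformly in $\sigma$. Therefore
\[
\mathcal N(\kappa):=\min_i\min_{\sigma\in I_i}\Delta_i/n_i=\kappa_*^2-\kappa^2+\mathcal E(\kappa),
\]
where $\mathcal E$ and its Lipschitz constant are both $O(\eps+|\beta|)$. It follows that $\mathcal N$ has exactly two zeros $\kappa_\pm$ in $[-2\kappa_*,2\kappa_*]$, that they depend continuously on $(\eps,\beta)$, and that $\mathcal N$ equals $\dd$ times a factor between $\theta$ and $C$. This gives both conclusions.
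\end{proof}

We call the wave \eqref{tw} \emph{robustly stable} if, for each $(a,c,d,f,h,\kappa)$ near the given values, $\Theta\ge0$ for all sufficiently small $\eps$.

\begin{theorem}[Amplitude equations]\label{t:amp}
Assume $a_1>0$ and \eqref{compat}.
\begin{enumerate}
\item[(a)] Suppose that \eqref{M} holds and $1+\alpha\gamma>0$. There are $\eps_0>0$ and continuous $\kappa_\pm(r)=\pm\kappa_*+O(r)$ with the following property. Let $\eps(A_0+|\kappa|)\le\eps_0$, and define $\dd$ by \eqref{dist} with $(r,K)=\eps(A_0,\kappa)$. The wave \eqref{tw} is unstable if $\dd<0$, and $\theta\dd\le\Theta\le C\dd$ if $\dd\ge0$. In particular, it is diffusively stable if and only if $\dd>0$.
\item[(b)] The wave is robustly stable if and only if \eqref{M} and \eqref{D} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{p:suff} and Case (iv).

For (b), conditions \eqref{M} and \eqref{D} are open. When $f$ has distinct real eigenvalues, \eqref{compat} is open as well, by the argument for \eqref{mu} at small $s$ and by compactness elsewhere. So (a) gives sufficiency.

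If \eqref{M} holds and \eqref{D} fails, increase $\kappa^2$ slightly and apply Proposition \ref{p:nec}(b). If \eqref{M} fails, an arbitrarily small change of $(c,d,f,h)$ makes $G$ fail to be of positive type, and Proposition \ref{p:nec}(a) applies. Indeed, if $f$ has a nonreal or multiple eigenvalue, we can give $G$ a nonreal pole. If $0$ is a simple eigenvalue of $f$, we can give $G$ a double pole at $0$. In the remaining case some $p_j\le0$, and we can make it negative.
\end{proof}

\section{Rigorous validation}\label{s:val}

We turn to \eqref{pde}, with $C^\infty$ coefficients and an equilibrium at $(U,\nu)=(0,0)$. Let $S(k)=-ik\,d\sF-k^2\sB+d\sR$ be the symbol of the linearization there. We assume the following.

\begin{enumerate}
\item[(H1)] For some $k_*>0$ and $\Omega_*\in\R$, the number $i\Omega_*$ is a simple eigenvalue of $S(k_*)$, and $0$ is an eigenvalue of $S(0)$ of algebraic multiplicity $m$. All other eigenvalues of $S(k)$, $k\ge0$, have negative real part. Moreover, $\Re\spec S(k)\le-\theta k^2$ for small $k$, and $\Re\spec S(k)\le-\theta$ for large $k$.
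\end{enumerate}

Since $\Gamma d\sR=0$, the zero eigenvalue is semisimple, and the nearby equilibria $U_*(\nu,\beta)$ are parametrized by $\beta=\Gamma U_*$. Let $\lambda_*(k,\nu,\beta)$ be the continuation of the eigenvalue $i\Omega_*$ to these equilibria.

\begin{enumerate}
\item[(H2)] At $(k_*,0,0)$ we have $\Re\partial_k^2\lambda_*<0$ and $\Re\partial_\nu\lambda_*\ne0$.
\item[(H3)] The first $n_1$ rows of $\sB$ vanish identically, for some $0\le n_1<n$. Write $\sB_{ij}$ and $\sF_{ij}$ for the corresponding blocks of $\sB$ and $d\sF$. At the origin, $\Re\spec\sB_{22}>0$, and $\mathsf A=\sF_{11}-\sF_{12}\sB_{22}^{-1}\sB_{21}$ has distinct real eigenvalues, none equal to $-\Omega_*/k_*$.
\end{enumerate}

The case $n_1=0$ is the parabolic setting of \cite{WZ}. The case $n_1=1$ allows a continuity equation without artificial viscosity.

\subsection{Existence}
By (H2), for each small $\beta$ there is a \emph{Turing point} $(k_*(\beta),\nu_*(\beta))$ at which $\Re\lambda_*=\Re\partial_k\lambda_*=0$. There we write $\lambda_*=i\Omega_*(\beta)$ and $\partial_k\lambda_*=ic_g$, and we let $\ell$ be a left eigenvector for $\lambda_*$. Everything below depends smoothly on $\beta$.

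A wave $U(\xi)$, $\xi=kx+\Omega t$, with $U$ of period $2\pi$, is a zero of
\[
\cG(U)=-\Omega U_\xi-k\sF(U,\nu)_\xi+k^2(\sB(U,\nu)U_\xi)_\xi+\sR(U,\nu).
\]
This is a smooth map from $X=H^2_{\rm per}$ to $Y=H^1_{\rm per}\times L^2_{\rm per}$, where the first factor of $Y$ contains the first $n_1$ components. Its linearization at the Turing point is the Fourier multiplier $S(jk_*)-ij\Omega_*$, $j\in\mathbb Z$. After dividing the two block rows by $j$ and $j^2$, this multiplier has a limit as $|j|\to\infty$, which is invertible by (H3). So the linearization is Fredholm of index zero. By (H1), zero is a semisimple eigenvalue of multiplicity $m+2$.

For real $V$ define
\[
\Lambda V=(\ell\hat V_1,\ \Gamma\hat V_0)\in\C\times\R^m=\R^{m+2},
\]
where $\hat V_j$ are the Fourier coefficients, and extend $\Lambda$ complex-linearly. Then $\Lambda$ annihilates the range of the linearization. Let $\Psi$ be the basis of the kernel with $\Lambda\Psi=I$.

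The implicit function theorem solves $(I-\Psi\Lambda)\cG(U)=0$, $\Lambda U=(z,\beta+w)$ by a smooth function $U=\cU(z,w;k,\nu,\Omega)$. By translation invariance and $\Gamma\sR=0$,
\begin{equation}\label{LS}
\cG(\cU)=\Psi\big(z\,\mathfrak g(|z|^2,w;k,\nu,\Omega),\ 0\big),
\end{equation}
with $\mathfrak g$ smooth. At $z=0$ we have $\cU=U_*(\nu,\beta+w)$, and $\mathfrak g$ is the Schur complement of $S(k)-i\Omega$ in the critical direction. So there $\mathfrak g$ vanishes exactly when $\lambda_*=i\Omega$, and it agrees with $\lambda_*-i\Omega$ to first order at the Turing point.

Let $\langle\cdot\rangle$ denote the mean over a period, and let $\cJ(U)=\Gamma\langle k\sB U_\xi-\sF\rangle$ be the mean flux. Then $\cJ(\cU)$ depends on $z$ only through $|z|^2$. The coefficients of \eqref{amp} are defined by the following values at the Turing point:
\begin{equation}\label{coef}
a=-\tfrac12\partial_k^2\lambda_*,\quad c=\partial_{|z|^2}\mathfrak g,\quad d=\partial_w\mathfrak g,\quad
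h=\partial_{|z|^2}\cJ(\cU),\quad f=\partial_w\cJ(\cU)-c_gI .
\end{equation}

By (H2), the equation $\mathfrak g(r^2,0;k_*(\beta)+K,\nu,\Omega)=0$ can be solved for $(\nu,\Omega)$, and
\begin{equation}\label{nu}
\nu=\nu_*(\beta)+O(r^2+K^2).
\end{equation}
We obtain a smooth family of waves $\bar U(r,K,\beta)=\cU(r,0)$. Up to translation, it contains every small nonconstant wave with $(k,\nu,\Omega)$ near $(k_*,0,\Omega_*)$. The construction works in all higher Sobolev spaces, so $\bar U\to0$ in $C^\infty$ as $(r,K,\beta)\to0$.

\subsection{Reduction to an admissible family}
Perturbations $e^{\lambda t+isx}V(\xi)$ of $\bar U$ lead to the Bloch operators
\begin{align*}
L_sV&=-\Omega V_\xi+(k\partial_\xi+is)\,\mathfrak j_sV+d\sR\,V,\\
\mathfrak j_sV&=-d\sF\,V+\sB\,(k\partial_\xi+is)V+k\,d\sB[V]\bar U_\xi .
\end{align*}
In the frame moving with the wave, the eigenvalues are shifted by $-is\Omega/k$, which does not affect their real parts. We define
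\[
\Theta=\inf_{0<|s|\le k/2}\big(-s^{-2}\sup\Re\spec L_s\big),
\]
and we use the terms diffusively stable and unstable as before.

For small $(s,r,K,\beta)$, let $\mathbb P_s$ be the Riesz projection of $L_s$ for a small fixed circle about $0$. It has rank $m+2$. Let $\varphi(s)$ be the basis of its range with $\Lambda\varphi=I$, and put
\[
\cM=\Lambda L_s\varphi-ic_gsI .
\]
The eigenvalues of $L_s$ inside the circle are those of $\cM+ic_gs$.

\begin{lemma}\label{l:red}
The family $\cM$ is admissible and dissipative, with coefficients \eqref{coef}.
\end{lemma}

\begin{proof}
\emph{Symmetries.} The family is smooth, and $\cM(-s)=\overline{\cM(s)}$ because \eqref{pde} is real. The shift $\xi\mapsto\xi+\pi$ sends $r$ to $-r$ and acts as $\diag(-I_2,I_m)$ on the coordinates $\Lambda$. Hence the diagonal blocks of $\cM$ are even in $r$, and the off-diagonal blocks are odd. Since $\Gamma\sR=0$, the last $m$ rows of $\cM$ are
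\begin{equation}\label{rows}
is\big(\Gamma\langle\mathfrak j_s\varphi\rangle-c_g(0,I_m)\big).
\end{equation}
This gives the required block form.

We have $L_0\bar U_\xi=0$ and $\Lambda\bar U_\xi=r\be_2$. So $\varphi(0)\be_2=\bar U_\xi/r$ for $r\ne0$, and $\cP\be_2=0$ at $s=0$. Also, $\mathfrak j_0\bar U_\xi$ is the derivative of a periodic function and has mean zero. So $\cH\be_2=0$ at $s=0$. By continuity both identities hold at $r=0$, which proves (A1).

\emph{The case $r=0$.} Here $L_s$ is a Fourier multiplier and $i\Omega=\lambda_*(k,\nu,\beta)$. In the coordinates $u\pm iv$, the block $\cP$ is diagonal. By \eqref{nu}, its first entry is
\[
\lambda_*(k+s,\nu,\beta)-\lambda_*(k,\nu,\beta)-ic_gs=-a(s^2+2Ks)+O(|s|\varrho^2).
\]
Its second entry is the conjugate of this expression at $-s$. This is the expansion of $\cP$ in (A2) at $r=0$.

The block $\cF$ at $r=0$ depends on $K$ only through $\nu$. Put $F_0(s)=\cF|_{r=K=0}$. Then \eqref{nu} and evenness in $r$ give $\cF=F_0(s)+O(r^2+K^2)$. The eigenvalues of $is(F_0(s)+c_g)$ are the $m$ small eigenvalues of $S(s)$, so (H1) gives dissipativity.

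\emph{The case $s=K=0$.} Let $\cU'$ and $\mathfrak G'$ be the derivatives of $\cU$ and of $(z\mathfrak g,0)$ with respect to $(z,w)$, taken at the wave. Since $\mathfrak g=0$ there,
\[
\mathfrak G'=\begin{pmatrix}(2r^2\mathbf c+O(r^4))\be_1^T&r\mathbf d+O(r^3)\\0&0\end{pmatrix}.
\]
Differentiating \eqref{LS} gives $L_0\cU'=\Psi\mathfrak G'$, and $\Lambda\cU'=I$. Now $(I-\mathbb P_0)\Psi=O(r)$, and $L_0$ has a bounded inverse on the range of $I-\mathbb P_0$. So each column of $(I-\mathbb P_0)\cU'$ is $O(r)$ times the size of the same column of $\mathfrak G'$. The same bound holds for
\[
\varphi(0)-\cU'=-(I-\varphi(0)\Lambda)(I-\mathbb P_0)\cU' .
\]
It follows that $\cP=2r^2\mathbf c\,\be_1^T+O(r^3)$ and $\cQ=\mathbf d+O(r)$. Finally, $\Gamma\langle\mathfrak j_0\cU'\rangle$ is the derivative of $\cJ(\cU)$. So \eqref{rows} gives $(r\cH,\cF)=(2rh\be_1^T,f)+O(r^2)$.

Together with smoothness and parity in $r$, the two cases prove (A2).
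\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{l:hf}
There are $\theta,C$ such that, for all small $(r,K,\beta)$ and all $|s|\le k/2$, the operator $L_s$ has no eigenvalue with $\Re\lambda\ge-\theta$ and $|\lambda|\ge C$.
\end{lemma}

\begin{proof}
In the frame of the wave, an eigenfunction is a quasi-periodic function $(v_1,v_2)$ of $x$, and $\lambda$ is shifted by a bounded imaginary number. Put $z=v_2+\sB_{22}^{-1}\sB_{21}v_1$, and let $y$ be the coordinates of $v_1$ in an eigenbasis of $\mathsf A$, with all matrices evaluated along the wave. The eigenvalue equation becomes
\begin{align*}
\lambda y&=\sD y'+A_{12}z'+C_{11}y+C_{12}z,\\
\lambda z&=(\sB_{22}z'+A_{21}y)'+A_{22}z'+C_{21}y+C_{22}z .
\end{align*}
By (H3), $\sD$ is diagonal with distinct nonzero entries. The coefficients are real and periodic, and they tend to constants in $C^1$ as $(r,K,\beta)\to0$. We write $o(1)$ for this limit. Set
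\[
\zeta=\sB_{22}z'+A_{21}y,\quad \mathsf N=\sB_{22}^{-1}A_{21},\quad C_*=C_{11}-A_{12}\mathsf N,\quad
\tilde z=z+\lambda^{-1}\mathsf N\sD y .
\]
Let $\cO$ stand for terms bounded by $C(|y|+|z|+|\zeta|)$. Then
\[
\lambda y=\sD y'+C_*y+O(|z|+|\zeta|),\qquad
\tilde z'=\sB_{22}^{-1}\zeta+\lambda^{-1}\cO,\qquad \zeta'=\lambda\tilde z+\cO .
\]
So $\mathcal Y=(|\lambda|^{1/2}\tilde z,\zeta)$ satisfies
\[
\mathcal Y'=|\lambda|^{1/2}\begin{pmatrix}0&\sB_{22}^{-1}\\ \lambda/|\lambda|&0\end{pmatrix}\mathcal Y+\cO .
\]
For $\Re\lambda\ge-1$ and $|\lambda|$ large, the eigenvalues of this matrix stay away from the imaginary axis, because $\Re\spec\sB_{22}>0$. Freeze the matrix at the origin and expand in Fourier series. In $L^2$ of one period this gives $\|\mathcal Y\|\le C|\lambda|^{-1/2}\|\cO\|+o(1)\|\mathcal Y\|$, and hence
\[
\|z\|+\|\zeta\|\le C|\lambda|^{-1/2}\|y\| .
\]
If $n_1=0$, the proof is complete.

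Otherwise put $y=(I+\lambda^{-1}\mathsf T)\tilde y$, where the commutator $[\sD^{-1},\mathsf T]$ equals the off-diagonal part of $\sD^{-1}C_*$. Then $\sD\tilde y'=(\lambda-\diag C_*)\tilde y$, up to an error of norm at most $C|\lambda|^{-1/2}\|\tilde y\|$. Pairing with $\tilde y$ and integrating by parts, we obtain
\[
\Re\lambda\le\max_j(C_*)_{jj}+o(1)+C|\lambda|^{-1/2}.
\]
It remains to see that $(C_*)_{jj}<0$ at the constant state. There, at a large frequency $k'$ and for $|\lambda|\le Ck'$, eliminating $z$ gives $\det(\lambda-ik'\sD-C_*+O(1/k'))=0$. So there are eigenvalues $ik'\sD_{jj}+(C_*)_{jj}+O(1/k')$, and (H1) gives the claim.
\end{proof}

\subsection{Stability}

\begin{theorem}[Exact solutions]\label{t:pde}
Assume \textup{(H1)--(H3)}, and let $a,c,d,f,h$ be given by \eqref{coef} at $\beta=0$. There is $\eps_0>0$ such that the following hold for all waves $\bar U(r,K,\beta)$ with $r>0$ and $r+|K|+|\beta|\le\eps_0$.
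\begin{enumerate}
\item[(a)] Suppose that \eqref{M} holds and $1+\alpha\gamma>0$. There are continuous $\kappa_\pm(r,\beta)=\pm\kappa_*+O(r+|\beta|)$ such that the wave is diffusively stable if and only if
\[
\kappa_-(r,\beta)<K/r<\kappa_+(r,\beta).
\]
With $\dd$ as in \eqref{dist}, the wave is unstable if $\dd<0$, and $\theta\dd\le\Theta\le C\dd$ if $\dd\ge0$. The constants do not depend on the wave.
\item[(b)] If $G$ is not of positive type, or if \eqref{M} holds and $1+\alpha\gamma<0$, then the wave is unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Lemma \ref{l:red} and Proposition \ref{p:nec}, since $\Phi_*<0$ when $1+\alpha\gamma<0$.

For (a), take $\delta$ from Proposition \ref{p:suff}. We claim that, for small waves, every eigenvalue of $L_s$, $|s|\le k/2$, has $\Re\lambda\le-\theta$, except for those of $\cM+ic_gs$ with $|s|\le\delta$. If not, there is a sequence of waves tending to $0$, with other eigenvalues $\lambda_n$ at frequencies $s_n$, such that $\liminf\Re\lambda_n\ge0$. By Lemma \ref{l:hf}, a subsequence of $(s_n,\lambda_n)$ converges.

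The operators $L_s-\lambda:X\to Y$ are Fredholm of index zero and depend continuously on all parameters. So the limit is an eigenvalue for the constant state, with nonnegative real part. By (H1), the limit is $(0,0)$. Then, for large $n$, $|s_n|\le\delta$ and $\lambda_n$ lies inside the circle defining $\mathbb P_{s_n}$, a contradiction.

This proves the claim, and (a) follows from Lemma \ref{l:red} and Proposition \ref{p:suff}.
\end{proof}

\section{Nonlinear stability, uniformly in $\eps$}\label{s:nl}

We return to \eqref{amp} and assume \eqref{M} and \eqref{D}. Rescaling $A$, which multiplies $c,g,h$ by $A_0^2$, we may take $A_0=1$. The notation $\lesssim$ hides constants independent of $\eps$ and $t$.

\subsection{Perturbation equations}
Write
\begin{equation}\label{polar}
A=(1+2u)^{1/2}e^{i(\kappa x-\omega t+v)},\qquad B=B_0+w .
\end{equation}
This choice makes the singular term linear. With $q=u-\frac12\log(1+2u)$ and $Y=u+iv-q$, the system becomes $u_t=(1+2u)\Re Y_t$, $v_t=\Im Y_t$, where
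\begin{equation}\label{nleq}
\begin{aligned}
Y_t&=a(Y_{xx}+2i\kappa Y_x+Y_x^2)+2cu+dw,\\
w_t&=\eps^{-1}(fw+2hu)_x+e_Bw_{xx}+\big(g_1u_x+g_2(1+2u)(\kappa+v_x)\big)_x .
\end{aligned}
\end{equation}
Its linear part is \eqref{lin}. The unknown $V=(u,\langle\partial_x\rangle^{-1}v_x,w)$ therefore satisfies
\begin{equation}\label{Veq}
\hat V_t=\tilde M\hat V+\cB\hat{\mathcal R},\qquad \cB=\diag(1,\chi,\chi I),\qquad
\mathcal R=\big(\mathcal R_u,\ \mathcal R_v,\ 2g_2\langle\partial_x\rangle(uv_x)\big).
\end{equation}
Here $\mathcal R_u$ and $\mathcal R_v$ are convergent power series in $(u,u_x,u_{xx},v_x,v_{xx},w)$. They do not depend on $\eps$ and have no terms of degree less than two. Since $u_t=q_t+\Re Y_t$,
\begin{equation}\label{Ru}
\mathcal R_u=q_t-a_1v_x^2+\mathcal R^\flat,\qquad
\mathcal R^\flat=\Re\big[a(Y_x^2+v_x^2-q_{xx}-2i\kappa q_x)\big].
\end{equation}
The deviation from the Darcy constraint is $B-B_0+f^{-1}h(|A|^2-1)=\mathsf yV$, where $\mathsf y=(2f^{-1}h,0,I)$.

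\subsection{Linear estimates}

\begin{lemma}\label{l:lin}
For small $\eps$ and $\sigma\ne0$,
\[
e^{t\tilde M}=\sum_{j=0}^me^{\lambda_jt}\Pi_j+\mathcal S(t),\qquad|\mathcal S(t)|\lesssim e^{-\theta\js^2t}.
\]
Here $\Pi_0$ is the eigenprojection of \eqref{lam0} for $|\sigma|\le\sigma_0$, and $\Pi_1,\dots,\Pi_m$ are those of \eqref{lamj} for $|\tau|\le\tau_0$. Outside these ranges the corresponding terms are absent. With $\zeta_0=|\sigma|$ and $\zeta_j=|\tau|$ for $j\ge1$,
\[
\Re\lambda_j\le-\theta\zeta_j^2,\qquad|\Pi_j|\lesssim1,\qquad|\Pi_j\cB|\lesssim\zeta_j,\qquad|\mathsf y\Pi_0|\lesssim\eps .
\]
\end{lemma}

\begin{proof}
By \eqref{D}, $\Delta_0,\Delta_1\ge\theta$ for small $\eps$. In Cases (i)--(iv) we split $\tilde M$ into blocks by uniformly bounded conjugations. Apart from the $\lambda_j$, each block is either a scalar with real part at most $-\theta\js^2$, or $\js^2$ times a matrix from a bounded set with spectra in $\Re\lambda\le-\theta$. This gives the decomposition and the first two bounds.

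For $|\sigma|\le1$ and $\mathsf x=(1,0,-2f^{-1}h)$, \eqref{N} and \eqref{blocks} give $\tilde M\mathsf x=2\hat c_1\be_1+O(\sigma)$. Applying $\Pi_j$, we find $|\Pi_j\be_1|\lesssim|\lambda_j|+|\sigma|\lesssim\zeta_j$. The other columns of $\cB$ are $O(\sigma)$, so the third bound follows.

Finally, the last $m$ rows of $\tilde M$ are $i\tau(f\mathsf y+O(\eps))$. From $\tilde M\Pi_0=\lambda_0\Pi_0$ we get $|\mathsf y\Pi_0|\lesssim|\lambda_0/\tau|+\eps\lesssim\eps$.
\end{proof}

\subsection{Final result}

\begin{theorem}\label{t:nl}
Assume $a_1>0$, \eqref{compat}, \eqref{M} and \eqref{D}, with $A_0=1$. There are $\eps_0,\delta_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and take initial data of the form \eqref{polar} with
\[
E_0:=\sup_\sigma\js^4|\hat V(\sigma,0)|\le\delta_0 .
\]
Then \eqref{amp} has a global classical solution of the form \eqref{polar}, and for $t\ge0$ and $2\le p\le\infty$,
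\begin{align}
\|(u,v_x,w)(t)\|_{L^p}&\le CE_0(1+t)^{-\frac12(1-\frac1p)},\label{decay}\\
\big\|B-B_0+f^{-1}h(|A|^2-1)\big\|_{L^\infty}&\le CE_0\big(\eps(1+t)^{-1/2}+(1+t)^{-1}\big).\label{defect}
\end{align}
\end{theorem}

The hypothesis holds when $(u,w)$ is small in $W^{4,1}$ and $v_x$ is small in $W^{3,1}$. The data need not satisfy the Darcy constraint, and the phase $v$ need not be localized.

\begin{proof}
\emph{Step 1: norms.} Let $\ww_t(\sigma)=(1+(1+t)\sigma^2)^{-1}$ and $\|\phi\|_t=\sup_\sigma|\hat\phi|/\ww_t$. Since $\ww_t*\ww_t\lesssim(1+t)^{-1/2}\ww_t$, and by the Hausdorff--Young inequality,
\begin{equation}\label{prod}
\begin{gathered}
\|\phi\psi\|_t\lesssim(1+t)^{-1/2}\|\phi\|_t\|\psi\|_t,\\
\|\phi\|_{L^p}\lesssim(1+t)^{-\frac12(1-\frac1p)}\|\phi\|_t,\qquad
\|\phi_x\|_{L^2}\lesssim(1+t)^{-3/4}\|\phi\|_t .
\end{gathered}
\end{equation}
Put $\|V\|_*=\sup_{t\ge0}\|\langle\partial_x\rangle^2V(t)\|_t$. On a small ball in this norm, \eqref{prod} gives
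\[
\|\mathcal R(V)-\mathcal R(V')\|_t\lesssim(1+t)^{-1/2}(\|V\|_*+\|V'\|_*)\|V-V'\|_* .
\]

\emph{Step 2: existence.} By Lemma \ref{l:lin}, $\js^2|e^{t\tilde M}\hat V(0)|\lesssim E_0\ww_t$. For $t'\le t$ we have $\ww_{t'}\le(1+\sigma^2(t-t'))\ww_t$. Hence, for $\zeta\ge|\sigma|$,
\begin{align}
\int_0^t\zeta e^{-\theta\zeta^2(t-t')}(1+t')^{-1/2}\ww_{t'}\,dt'&\lesssim\ww_t,\label{I1}\\
\int_0^t\js^2e^{-\theta\js^2(t-t')}(1+t')^{-1/2}\ww_{t'}\,dt'&\lesssim(1+t)^{-1/2}\ww_t .\label{I2}
\end{align}
For \eqref{I1} we also used that $\int_0^t\zeta e^{-\theta\zeta^2(t-t')/2}(t')^{-1/2}dt'$ is bounded uniformly in $\zeta$ and $t$.

By Lemma \ref{l:lin}, the Duhamel map of \eqref{Veq} is therefore a contraction on a ball $\|V\|_*\le CE_0$, with constants independent of $\eps$. Its fixed point is real and satisfies \eqref{decay}, by \eqref{prod}. Since $\js^2\hat V$ and $\hat V_t$ have integrable majorants, $V$ is a classical solution. We recover $v$ by integrating $v_t=\Im Y_t$.

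\emph{Step 3: the Darcy constraint.} We bound $\mathsf y\hat V$ in $L^1(d\sigma)$. The translational part satisfies $|\mathsf y\Pi_0\hat V|\lesssim\eps E_0\ww_t$ and contributes $\eps E_0(1+t)^{-1/2}$. The part propagated by $\mathcal S$ contributes $E_0(1+t)^{-1}$, by \eqref{I2}. It remains to show, for $j\ge1$, that
\begin{equation}\label{goal}
\int_{|\tau|\le\tau_0}|\Pi_j\hat V|\,d\sigma\lesssim\eps E_0(1+t)^{-1/2}.
\end{equation}
Since $d\sigma=\eps\,d\tau$, this is clear for $t\le2$. For $t\ge2$, write
\[
\Pi_j\hat V(t)=e^{\lambda_jt/2}\Pi_j\hat V(t/2)+\int_{t/2}^te^{\lambda_j(t-t')}\Pi_j\cB\hat{\mathcal R}\,dt' .
\]
The first term is $O(E_0e^{-\theta\tau^2t/2})$, which satisfies \eqref{goal}. The last $m+1$ components of $\cB\hat{\mathcal R}$ carry a factor $|\chi|\le\eps|\tau|$. By \eqref{I1} they contribute $O(\eps E_0^2\ww_t)$, which also satisfies \eqref{goal}.

For the first component we use $|\Pi_j\be_1|\lesssim|\tau|$ and the splitting \eqref{Ru}. Put
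\[
\mathcal I[\phi]=|\tau|\,\Big|\int_{t/2}^te^{\lambda_j(t-t')}\hat\phi\,dt'\Big|,\qquad
\mathfrak m=\min\{t,\tau^{-2}\}.
\]
Note that $\int_{t/2}^t|e^{\lambda_j(t-t')}|\,dt'\lesssim\mathfrak m$ and $|\tau|\mathfrak m\le t^{1/2}$. For $t'\in[t/2,t]$ and $|\sigma|\le1$, \eqref{prod} gives
\[
|\hat q|+|\widehat{v_x^2}|\lesssim E_0^2t^{-1/2},\qquad
|\hat{\mathcal R}^\flat|+|\partial_t\widehat{v_x^2}|\lesssim E_0^2t^{-1}.
\]
To see the second bound, note first that $|\sigma|\ww_t\lesssim t^{-1/2}$, which handles $q_x$ and $q_{xx}$. Next, $Y_x^2+v_x^2$ is $u_x$ times a power series without constant term, and $\partial_tv_x^2=2v_x(v_t)_x$ with $\|v_t\|_t\lesssim E_0$. So both have $L^1$ norm $\lesssim E_0^2t^{-1/4}t^{-3/4}$.

We now estimate the three terms. Directly, $\mathcal I[\mathcal R^\flat]\lesssim E_0^2t^{-1}|\tau|\mathfrak m\le E_0^2t^{-1/2}$. Integrating by parts in $t'$ and using $|\lambda_j|\lesssim|\tau|$,
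\[
\mathcal I[q_t]\lesssim E_0^2t^{-1/2}(|\tau|+\tau^2\mathfrak m)\lesssim E_0^2t^{-1/2}.
\]
Integrating by parts in the opposite direction and using $|\lambda_j|\ge\theta|\tau|$,
\[
\mathcal I[v_x^2]\lesssim E_0^2(t^{-1/2}+t^{-1}\mathfrak m).
\]
Since $\int t^{-1}\mathfrak m\,d\tau\lesssim t^{-1/2}$, all three terms satisfy \eqref{goal}. This proves \eqref{defect}.
\end{proof}

\appendix
\section{Two example models}\label{s:ex}

Both examples have $m=1$ and use the system
\begin{equation}\label{model}
z_t=a(\partial_x-i)^2z+(b\nu+c|z|^2+dw)z,\qquad w_t=(w+|z|^2)_x+w_{xx},
\end{equation}
for $z\in\C=\R^2$ and $w\in\R$, with $b>0$. It is strictly parabolic and of the form \eqref{pde}. At the origin, its symbol has eigenvalues $-a(k-1)^2$, $-\bar a(k+1)^2$ and $ik-k^2$. So (H1)--(H3) hold with $k_*=1$ and $\Omega_*=0$. The substitution
\[
\nu=\eps^2,\qquad z=\eps A(\eps x,\eps^2t)e^{ix},\qquad w=\eps^2B(\eps x,\eps^2t)
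\]
turns \eqref{model} exactly into \eqref{amp}, with $f=h=e_B=1$ and $g=0$.

\begin{example}[The Eckhaus condition is not sufficient]\label{e:counter}
Take
\[
a=1+9i,\quad b=\tfrac{17}4,\quad c=-2-i,\quad d=-1,\qquad A_0=1,\quad B_0=0,\quad\kappa=\tfrac32 .
\]
Then $\hat c=-1-i$, $\alpha=9$, $\gamma=1$ and $E=1$.

All hypotheses of \cite{WZ} hold. We have $c_1<\hat c_1<0$. The effective flux $f-hd_1/c_1=\frac12$ is nonzero. The Jordan block condition $d_2\ne d_1c_2/c_1$ is satisfied. The Eckhaus inequality holds strictly, since $4a_1\kappa^2=9<10=\Phi(0)$.

However, $\Phi(1)=\frac{51}{13}<9$. At $\sigma=1$ we have $T=2$, and $Z=-89+60i$ by \eqref{Z}. So $\Re\sqrt Z>3$, and $D(1)$ has an eigenvalue with real part greater than $1$. By the proof of Proposition \ref{p:nec}(b), so does $M(\eps,1)$ for all small $\eps$. The wave is thus unstable, both for \eqref{amp} and for \eqref{model}.

The discrepancy can be arbitrarily large: for $\gamma=1$ we have $\Phi(0)=1+\alpha$, while $\Phi(1)<4$. On the other hand, \eqref{Phi} shows that $\Phi_*=\Phi(0)$ whenever $|\alpha|\le|\gamma|$ and $1+\alpha\gamma>0$. The numerical example of \cite[Appendix B]{WZ} has $\alpha=1$ and $\gamma=2$, which explains why it shows no such instability.
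\end{example}

\begin{example}[The amplitude equations cannot decide every case]\label{e:border}
Take $a=b=1$ and $c=-1$, and let $d=d'\nu$ with $d'$ a real constant. For every $d'$, the coefficients \eqref{coef} are the same, with $d=0$ and $p_1=0$.

Consider the wave $z=re^{ix}$, $w=0$, with $r^2=\nu$. Its phase mode decouples and has eigenvalue $-s^2$. The other two eigenvalues solve
\[
(\lambda+s^2+2r^2)(\lambda-is+s^2)=2ir^2ds .
\]
For $d'=0$ the wave is diffusively stable. In general, the neutral root is
\[
\lambda=i(1+d)s+\Big(\frac{d(1+d)}{2r^2}-1\Big)s^2+O(s^3).
\]
For $d'=4$ the coefficient of $s^2$ is $1+8r^2$, so the wave is unstable for every $r>0$.
\end{example}

\end{document}
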